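\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mt}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
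\newcommand{\Om}{\mathcal{O}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Km}{\mathcal{K}}
\newcommand{\Um}{\mathcal{U}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tp}{\widetilde{p}}

\begin{document}

\title{The Cox ring of an embedding of an arbitrary homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gagliardi obtained the relations of the Cox ring of a spherical embedding by homogenizing equations of the open orbit. We extend this to every homogeneous space $G/H$ of a connected reductive group, and from the relations to all syzygies. The equations depend on the embedding only through its quotient by a Borel subgroup. In the finitely generated case, a single free resolution, whose ranks we determine and show to be optimal, serves all embeddings with given quotient data. We also prove that all embeddings of $G/H$ have finitely generated Cox rings if and only if $G/H$ has complexity at most one.
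\end{abstract}

\maketitle

\section*{Introduction}

The ground field is $\C$, all varieties are irreducible, and $\N=\{0,1,2,\ldots\}$.

A normal variety $Y$ with finitely generated divisor class group and only constant invertible functions has a \emph{Cox ring}
\[
\Rm(Y)=\bigoplus_{[D]\in\Cl(Y)}\Gamma(Y,\Om_Y(D))
\]
(cf.~\cite[1.4.2]{adhl}). We are interested in its equations when $Y$ has an open orbit under a reductive group.

Let $G$ be a connected reductive group, $B$ a Borel subgroup, and $H$ a closed subgroup. After passing to a finite cover, we have $G=G^{ss}\times C$ with $G^{ss}$ semisimple and simply connected and $C$ a torus. An \emph{embedding} of $G/H$ is a normal $G$-variety $Y$ with open orbit $G/H$. We always assume $\Gamma(Y,\Om_Y^*)=\C^*$. The prime divisors $Y_1,\ldots,Y_n$ outside the open orbit are the \emph{boundary divisors}, and $\nu_1,\ldots,\nu_n$ are their valuations. The \emph{complexity} $c$ of $G/H$ is the transcendence degree of $\C(G/H)^B$. The space $G/H$ is \emph{spherical} if $c=0$.

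For $c=0$, Gagliardi proved that the relations of $\Rm(Y)$ arise by homogenizing the elements of an ideal attached to $G/H$, and that $\Rm(Y)$ is factorial for connected $H$ \cite[Main Theorem and Section~3]{ga}. He later computed its class group \cite{ga2}. Finitely many relations in the spherical case are provided by the work of Brion \cite{br}. For $c=1$, the ring $\Rm(Y)$ is finitely generated, and its subring of unipotent invariants was described by Ponomareva and Vezier \cite{kn2,pon,ve1}. Vezier's approach to the full ring is effective for quotients of $\SL(2)$ by finite cyclic groups \cite{ve2}. In the absence of an open orbit, presentations are known for torus actions \cite{hs} and for horospherical varieties of complexity one \cite{lt}.

Here we drop every assumption on $H$, and we homogenize an entire free resolution. We now introduce the objects which appear in the statement.

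Let $A\subseteq\C[G]^C=\C[G^{ss}]$ be the span of the eigenvectors for the right action of $H$. It is graded by the character group $\X(H)$. Each $B$-invariant prime divisor $D\subseteq G/H$ has an equation $f_D\in A$. This is the highest weight vector, of weight $\omega_D$, of a simple $G$-module $V_D\subseteq A$.

Let $Z$ be a smooth variety with function field $\C(G/H)^B$. A valuation of $\C(G/H)$, or a prime divisor, is \emph{central} if it is trivial on $\C(Z)$. It \emph{lies over} a prime divisor $F\subseteq Z$ with \emph{multiplicity} $m>0$ if it restricts to $m\ord_F$. We call $Z$ a \emph{base} of $Y$ if every $B$-invariant prime divisor of $Y$ is central or lies over some $F$, and every $F$ occurs in this way. A base always exists, has dimension $c$, and has a Cox ring. Almost all $F$ are \emph{ordinary}: exactly one $B$-invariant prime divisor lies over $F$, it meets $G/H$, and its multiplicity is one. We say that $Y$ is \emph{of type $(Z,P)$} if $Z$ is a base of $Y$ and $P$ is a set of prime divisors of $Z$ which contains the non-ordinary ones and whose canonical sections generate $\Rm(Z)$. Every embedding has a type, since $P$ may be infinite.

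Fix $(Z,P)$. Let $\Dm$ be the set of $B$-invariant prime divisors of $G/H$ which are central or lie over an element of $P$. Set $V\coloneqq\bigoplus_{D\in\Dm}V_D$, and let $\Phi\colon S(V)\to A$ be the natural map from the symmetric algebra. We write $S_D$ for $f_D$ regarded as a variable of $S(V)$. For $F\in P$ we define
\[
M_F\coloneqq\prod_{D\text{ over }F}S_D^{m_D},
\]
where $m_D$ is the multiplicity of $D$. Write $\Rm(Z)=\C[T]/\mathfrak q$ with one variable $T_F$ for each $F\in P$, the canonical sections being normalized as in Lemma~\ref{le:base}. We use two kinds of equations.
\begin{itemize}
\item Let $\Gm$ be a set of homogeneous generators of $\mathfrak q$, none of them divisible by a variable. Each $g\in\Gm$ gives the equation $g(M)$, obtained by substituting $M_F$ for $T_F$.
\item Let $Q\subseteq S^2(V)$ be the sum of the $G$-invariant complements of the Cartan components in the products $V_DV_{D'}$. Let $q$ run through a basis of the highest weight vectors in each complement. Then $\Phi(q)$ is a constant, possibly zero, times a monomial in the $f_D$. Replace $f_D$ by $S_D$ if $D\in\Dm$. If $D$ lies over $F\notin P$, replace $f_D$ by $g_F(M)$, where the homogeneous polynomial $g_F\in\C[T]$ represents the canonical section of $F$. Calling the result $r_q$, we obtain the equation $q-r_q$.
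\end{itemize}
For each of these equations $f$ we choose a basis of $\langle G\cdot f\rangle$ inside $G\cdot f$, and we let $\Em$ be the union of these bases.

The algebra $S(V)$ is graded by the multidegree $\mu=(\mu_D)_{D\in\Dm}$, with components written $f^{(\mu)}$. Extend $\nu_l$ to a $\Q$-valued homomorphism on the group of $H$-eigenvectors in $\C(G)$, and put $\langle\nu_l,\mu\rangle\coloneqq\sum\mu_D\nu_l(f_D)$. Following \cite{ga}, we define for an $\X(H)$-homogeneous $f\ne0$
\[
f^h\coloneqq\sum_\mu f^{(\mu)}\prod_{l=1}^nW_l^{\langle\nu_l,\mu\rangle-\ord_l(f)},
\qquad
\ord_l(f)\coloneqq\min\{\langle\nu_l,\mu\rangle;\ f^{(\mu)}\neq0\}.
\]
The exponents are values of $\nu_l$ on rational functions of $G/H$. Hence they are integers and do not depend on the extension.

Finally, suppose that $P$ is finite, so that $\Dm$ is finite as well. Let $V(\omega)$ be the simple module of highest weight $\omega$. The Cartan product makes
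\[
L(\omega)\coloneqq\bigoplus_{\mu\in\N^{\Dm}}V\Big(\omega+\sum\mu_D\omega_D\Big)
\]
a finitely generated graded $S(V)$-module. Its Betti numbers $\beta_i(\omega)$ depend only on $G$ and the weights. Let $e$ run through a homogeneous basis of the minimal free resolution of $\Rm(Z)$ over $\C[T]$, and let $|e|$ be the homological degree. The $\Cl(Z)$-degree of $e$ is that of a monomial $T^k$, and we denote the $B$-weight of $M^k$ by $\omega_e$.

\begin{mt}
Let $H\subseteq G$ be an arbitrary closed subgroup.
\begin{enumerate}
\item For every embedding $Y$ of type $(Z,P)$ we have
\[
\Rm(Y)\cong S(V)[W_1,\ldots,W_n]\big/(f^h;\ f\in\Em),
\]
where $V_D$ has degree $[D]$ and $W_l$ has degree $[Y_l]$. The sets $P$, $\Dm$, and $\Em$ can be chosen finite if and only if $\Rm(Y)$ is finitely generated. For connected $H$, the ring $\Rm(Y)$ is factorial.
\item If $P$ is finite, then $A$ has a finite free resolution $\Fm_\bullet$ over $S(V)$ with
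\[
\rank\Fm_i=\sum_e\beta_{i-|e|}(\omega_e)
\]
and the following property. For every embedding $Y$ of type $(Z,P)$, replacing each nonzero matrix entry $f$ by $f^h$ times a suitable monomial in the $W_l$ gives a free resolution of $\Rm(Y)$. For some embeddings of this type, the resulting resolution is minimal.
\item The Cox rings of all embeddings of $G/H$ are finitely generated if and only if $c\le1$. They are all generated by the $W_l$ and one fixed finite family of modules $V_D$ if and only if $c=0$.
\end{enumerate}
\end{mt}

For $c=0$, the base is a point and $P=\emptyset$, so that (1) gives back the theorem of \cite{ga}. For $c=1$, the base is always $\Pb^1$ and $\Gm$ consists of $|P|-2$ linear forms. The equations and syzygies then depend on $Y$ only through a finite set of points containing those under its boundary divisors. Part (3) shows that the dependence on the type cannot be removed in any non-spherical case. For $c\ge2$ we prove more precisely that one suitable boundary divisor destroys finite generation, whatever the others are.

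Section~\ref{s:val} describes $\Rm(Y)$ by valuations and constructs the base. Parts (1), (2), and (3) are proved in Sections~\ref{s:rel}, \ref{s:syz}, and~\ref{s:cx}. Section~\ref{s:ex} contains examples, and Section~\ref{s:cmp} relates the results to earlier work.

\section{Invariant valuations and the base $Z$}\label{s:val}

The presentation and the resolution do not require an open orbit. In Sections~\ref{s:val}--\ref{s:syz} we therefore replace $G/H$ by a smooth $G$-variety $X$ with finitely generated class group on which every $G$-invariant unit is constant. An embedding of $X$ is a normal $G$-variety with constant units containing $X$ as an invariant open subset. This covers every $G$-variety which has a Cox ring, by taking for $X$ its smooth locus.

Let $U$ be the unipotent radical of $B$ and $\X\coloneqq\X(B/C)$. The \emph{height} $\hgt(\omega)$ of a weight is its pairing with the sum of the positive coroots. It is nonnegative on dominant weights and equals $2$ on simple roots.

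Fix a point of $X$. A $G$-linearized line bundle with a trivialized fiber at this point has no nontrivial automorphisms. Hence the spaces $\Km_\chi$ of rational sections, for $\chi\in\Xi\coloneqq\Pic_G(X)$, form a graded $G$-algebra with $\Km_0=\C(X)$ (cf.~\cite[4.2]{br}, \cite[2.3]{ve1}). Let $\Km^\times$ be the group of its nonzero homogeneous elements, and let $A$ be the subalgebra of $C$-invariant regular sections. For $X=G/H$ we have $\Xi=\X(H)$, and $A$ is the algebra of the introduction.

By \cite{kklv,kkv}, every line bundle on $X$ has a linearization, any two linearizations differ by a character, and a section whose divisor is invariant under a connected subgroup is an eigenvector of that subgroup. Thus $\Xi$ is finitely generated, and $\dv\colon\Km^\times\to\Div(X)$ is surjective with kernel $\C^*\times\{e_\xi;\ \xi\in\X(C)\}$. Here $e_\xi$ is the nowhere vanishing section of $G$-weight $\xi$ with value $1$ at the chosen point. It follows that a $C$-invariant divisor has a $C$-invariant equation, unique up to a constant. This defines $f_D$ and $V_D$ for all $B$-invariant prime divisors $D\subseteq X$. Every homogeneous $B$-eigenvector in $A$ is a constant times a unique monomial in the $f_D$.

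Let $\Vm$ be the set of $G$-invariant valuations $\C(X)^*\to\Z$ which vanish on $\C^*$. We extend each of them, once and for all, to a homomorphism $\Km^\times\to\Q$.

\begin{lemma}\label{le:ext}
The extension of $\nu\in\Vm$ is $G$-invariant and satisfies $\nu(f+f')\ge\min(\nu(f),\nu(f'))$ on each $\Km_\chi$. In particular, it is constant on $V_D\setminus\{0\}$.
\end{lemma}

\begin{proof}
The inequality follows after dividing by $f$. For $f\in\Km^\times$, the map $g\mapsto\nu((g\cdot f)/f)$ is a homomorphism $G\to\Z$. It is trivial because $G$ is generated by divisible subgroups. Hence $\nu$ filters the simple module $V_D$ by submodules.
\end{proof}

Let $\Omega\subseteq\Vm$ be any subset, and put $u(f)\coloneqq(\nu(f))_{\nu\in\Omega}\in\Q^\Omega$. When $\Omega$ is infinite, $\Q^\Omega$ and $\N^\Omega$ are the full direct products. We write $W^a$ for the basis elements of the group algebra $\C[\Q^\Omega]$ and define
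\begin{gather*}
\Lambda\coloneqq\C[\N^\Omega],\qquad s_D\coloneqq f_DW^{-u(f_D)},\\
\Rm_\Omega\coloneqq\big\langle fW^a;\ 0\ne f\in A\text{ homogeneous},\ a+u(f)\in\N^\Omega\big\rangle\subseteq A\otimes\C[\Q^\Omega].
\end{gather*}
By Lemma~\ref{le:ext}, $\Rm_\Omega$ is a rational $G$-algebra over $\Lambda$, graded by $\Xi\times\Q^\Omega$. The subalgebra $\Rm_\Omega^U$ is graded by $\X\times\Xi\times\Q^\Omega$ and is generated over $\Lambda$ by all the $s_D$. Consequently, forgetting coordinates gives a surjection $\Rm_\Omega\to\Rm_{\Omega'}$ whenever $\Omega'\subseteq\Omega$. Note that $\Rm_\emptyset=A$.

\begin{prop}\label{pr:rees}
Let $Y$ be an embedding and $\Omega=\{\nu_1,\ldots,\nu_n\}$. Then $\Rm(Y)\cong\Rm_\Omega$, and $s_D$ and $W_l$ correspond to canonical sections of $D$ and $Y_l$.
\end{prop}

\begin{proof}
Let $\mathcal Q$ be the group of all $fW^a$ with $f\in\Km^\times$ and $a+u(f)\in\Z^n$. Its elements of degree zero form $\C(Y)^*$. The homomorphism
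\[
\dv_Y\colon\mathcal Q\to\Div(Y),\qquad fW^a\mapsto\dv(f)+\sum_l(a_l+\nu_l(f))Y_l,
\]
to the group of Weil divisors is surjective and extends the divisor map on $\C(Y)^*$. Its kernel is $\C^*\times\Um$ with $\Um\coloneqq\{e_\xi W^{-u(e_\xi)}\}$. We have $\Um\cap\C(Y)^*=1$ because $Y$ has only constant units. Hence $\Um$ embeds into the group of degrees $\mathcal Q/\C(Y)^*$, and the quotient is $\Cl(Y)$.

Let $\widehat\Rm$ be the span of the elements of $\mathcal Q$ with effective divisor. Decomposing into $C$-weight spaces gives $\widehat\Rm=\Rm_\Omega\otimes\C[\Um]$. Therefore $\Rm_\Omega\cong\widehat\Rm/(\varepsilon-1;\ \varepsilon\in\Um)$ is graded by $\Cl(Y)$, and each homogeneous component of $\widehat\Rm$ maps isomorphically onto a component of this quotient.

Choose a homomorphic section $\sigma$ of $\dv_Y$. Then $\phi\mapsto\phi\,\sigma(E)$ identifies $\Gamma(Y,\Om_Y(E))$ with the component of degree $[E]$, compatibly with products. For principal $E$ we have $\sigma(E)\in\phi_E\,\Um$ for a unique $\phi_E\in\C(Y)^*$. The function $\phi_E$ has divisor $E$, is multiplicative in $E$, and is sent to $1$ as a section of $\Om_Y(-E)$. This is the construction of the Cox ring in \cite[1.4.2]{adhl}.
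\end{proof}

\begin{cor}\label{co:ufd}
If $\Xi$ is torsion-free, for instance if $X=G/H$ with $H$ connected, then $\Rm(Y)$ is factorial.
\end{cor}

\begin{proof}
The degrees in $\Rm_\Omega$ lie in the group $\mathcal Q/\C(Y)^*\subseteq\Xi\times\Q^n$, which is free of finite rank. Up to constants, the nonzero homogeneous elements correspond to the effective $C$-invariant divisors of $Y$, and these form a free monoid. Ordering the degrees and comparing leading terms shows that $\Rm_\Omega$ is a domain in which the equations of $C$-invariant prime divisors are prime. Each nonzero element is divisible by only finitely many of these primes, counted with multiplicity. Inverting them gives a Laurent polynomial ring over a field, so Nagata's criterion applies.
\end{proof}

The notions of base and of ordinary divisor make sense for any $\Omega\subseteq\Vm$, with the elements of $\Omega$ in place of the boundary divisors. Recall that a divisorial valuation of a function field restricts to a multiple, possibly zero, of a divisorial valuation on any subfield, and that up to a positive multiple it extends to a divisorial valuation of any larger function field (cf.~\cite[Appendix~B]{ti}).

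\begin{lemma}\label{le:ros}
Only finitely many $B$-invariant prime divisors of $X$ are central. If $Z$ is a smooth model of $\C(X)^B$, then finitely many of them lie over each prime divisor $F\subseteq Z$. For almost all $F$ there is exactly one, and it has multiplicity one. Every finite set $\Omega\subseteq\Vm$ of divisorial valuations has a base.
\end{lemma}

\begin{proof}
By Rosenlicht's theorem, some dense open $B$-invariant subset $X^\circ$ has a geometric quotient $X^\circ\to Z^\circ$. We may assume that this map is smooth and that $Z^\circ$ is smooth and affine. The fibers are irreducible. Hence the $B$-invariant prime divisors meeting $X^\circ$ correspond bijectively, with multiplicity one, to the prime divisors of $Z^\circ$. Only finitely many prime divisors of $X$ miss $X^\circ$, which proves the first assertions.

Take a smooth projective model dominating a completion of $Z^\circ$ on which the nontrivial restrictions of these remaining divisors and of the elements of $\Omega$ are given by prime divisors. Removing the finitely many prime divisors over which nothing lies produces a base.
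\end{proof}

Let $Z$ be a base of $\Omega$. For a prime divisor $F\subseteq Z$, let $m_F\in\N^\Omega$ list the multiplicities of the $\nu\in\Omega$ over $F$, with entry $0$ for all other $\nu$. We set
\[
p_F\coloneqq\prod_{D\text{ over }F}f_D^{m_D},\qquad
\tp_F\coloneqq W^{m_F}\prod_{D\text{ over }F}s_D^{m_D},
\]
and extend both multiplicatively to all divisors of $Z$.

\begin{lemma}\label{le:base}
For $\phi\in\C(Z)^*$ we have $\tp_{\dv\phi}=p_{\dv\phi}\in\C^*\phi$. The variety $Z$ has a Cox ring, and $[E]\mapsto\deg\tp_E$ embeds $\Cl(Z)$ into $\X\times\Xi\times\Q^\Omega$. The sum of the components of $\Rm_\Omega^U$ with degrees in this subgroup is $\Rm(Z)$, with canonical sections $\tp_F$. A $\Cl(Z)$-homogeneous relation holds between the $\tp_F$ if and only if it holds between the $p_F$.
\end{lemma}

\begin{proof}
The elements $\phi$ and $p_{\dv\phi}$ are $C$-invariant and have the same divisor on $X$, so they are proportional. Since $u(\phi)=\sum_F\ord_F(\phi)m_F$, the first assertion follows.

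As something lies over every $F$, we have $\tp_E\in\Rm_\Omega$ if and only if $E\ge0$. If $\tp_E$ has degree zero, it is a function $\phi\in\C(Z)^*$. Then $\tp_{\pm(E-\dv\phi)}$ are constants, so $E=\dv\phi$. This proves injectivity. It also follows that the component of $\Rm_\Omega^U$ of degree $\deg\tp_E$ is $\Gamma(Z,\Om_Z(E))\,\tp_E$.

A unit on $Z$ is a $B$-invariant unit on $X$, hence $G$-invariant and constant. By Lemma~\ref{le:ros}, $Z$ is also a base of a finite subset of $\Omega$. For such a subset the degrees lie in an extension of $\X\times\Xi$ by a lattice, so $\Cl(Z)$ is finitely generated. The components above therefore form the Cox ring of $Z$. Finally, setting $W=1$ is injective on each of them.
\end{proof}

The relations between the canonical sections are thus independent of $\Omega$, and we can speak of sets $\Omega$ of type $(Z,P)$.

We will need a supply of invariant valuations. The next lemma is known from the theory of Luna, Vust, and Knop (cf.~\cite{kn1}, \cite[\S\S19--20]{ti}). We include a short proof.

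\begin{lemma}\label{le:exist}
Let $v$ be a divisorial valuation of $\C(G/H)^B$, or the trivial one if $c=0$. Let $\phi_1,\ldots,\phi_k\in\C(G/H)$ be $B$-eigenvectors whose weights have negative height. Then some $G$-invariant valuation $\nu$ of $\C(G/H)$, divisorial or trivial, restricts to a positive multiple of $v$ and satisfies $\nu(\phi_i)>0$ for all $i$.
\end{lemma}

\begin{proof}
Let $w=\ord_E$ be a divisorial valuation of $\C(G)$ restricting to a positive multiple of $v$, and let $\tau$ be a uniformizer. For $N\in\N$, let $\psi\colon\C[G]\to\C(G)$ be the algebra homomorphism which multiplies vectors of weight $\omega$, under a maximal torus of $B$, by $\tau^{-N\hgt(\omega)}$. For $0\neq f\in\C[G]$ put
\[
\nu(f)\coloneqq\min\{w(\psi(f'));\ f'\in\langle G\cdot f\rangle\}.
\]
This is finite, since $\langle G\cdot f\rangle$ contains a weight vector, and it is $G$-invariant. It is the pullback of $\ord_{G\times E}$ under the injective homomorphism $\C[G]\to\C[G]\otimes\C(G)$ sending $f$ to the map $g\mapsto\psi(g\cdot f)$. After rescaling, it therefore induces a divisorial or trivial valuation of $\C(G/H)$.

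The valuation ring of $w$ is a localization of a finitely generated algebra. Hence there is $N_0$ such that $w(\partial f)\ge w(f)-N_0$ for all $f$ and for the derivations $\partial$ given by the negative simple root vectors. Let $f\in\C[G]$ be a $B$-eigenvector of weight $\omega$. Then $\langle G\cdot f\rangle$ is spanned by the vectors $f'=\partial_1\cdots\partial_jf$, and
\[
w(\psi(f'))\ge w(f)-N\hgt(\omega)+j(2N-N_0).
\]
For $2N\ge N_0$ we get $\nu(f)=w(f)-N\hgt(\omega)$. Every $B$-eigenvector in $\C(G)$ is a quotient of two such $f$, so the formula holds for it too. Any sufficiently large $N$ now has the required properties.
\end{proof}

\begin{remark}\label{re:real}
A $G$-invariant divisorial valuation of $\C(G/H)$ belongs to an invariant prime divisor on some normal $G$-model \cite[Proposition~19.8]{ti}. By equivariant completion, the equivariant Chow lemma \cite{su}, and equivariant resolution, any finitely many such valuations occur among the boundary valuations of a smooth projective embedding. Unwanted boundary divisors can afterwards be deleted, as long as the units remain constant.
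\end{remark}

\section{The relations}\label{s:rel}

Let $\Omega\subseteq\Vm$ be of type $(Z,P)$. We use the notation of the introduction, with $\Xi$ in place of $\X(H)$, and form $f^h\in S(V)\otimes\Lambda$ with one exponent for each $\nu\in\Omega$. By Lemma~\ref{le:ext}, there is an equivariant homomorphism of $\Lambda$-algebras
\[
\Phi_\Omega\colon S(V)\otimes\Lambda\to\Rm_\Omega,\qquad v\mapsto vW^{-u(f_D)}\quad(v\in V_D).
\]
We grade its source by $\Xi\times\Q^\Omega$ so that it preserves degrees.

\begin{remark}\label{re:hom}
A nonzero element of degree $(\chi,a)$ which becomes $f$ at $W=1$ is equal to $\sum_\mu f^{(\mu)}W^{a+\sum\mu_Du(f_D)}$. It is therefore $f^hW^b$ for some $b\in\N^\Omega$. In particular, $\ker\Phi_\Omega$ is generated by the $f^h$ with $f\in\ker\Phi$ homogeneous.
\end{remark}

Let $\Lambda[S]$ be the polynomial ring over $\Lambda$ in the $S_D$, $D\in\Dm$. We make it a $\C[T]$-algebra by
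\[
T_F\mapsto\tM_F\coloneqq M_FW^{m_F},
\]
so that $\Phi_\Omega(\tM_F)=\tp_F$. A monomial $S^\alpha W^a$ is called \emph{reduced} if no $\tM_F$ divides it. The following is the analogue for $B$ of \cite[Theorem~1.2]{hs}.

\begin{prop}\label{pr:U}
The reduced monomials form a basis of $\Lambda[S]$ over $\C[T]$, and $\Phi_\Omega$ induces an isomorphism
\[
\Lambda[S]\otimes_{\C[T]}\Rm(Z)\cong\Rm_\Omega^U.
\]
\end{prop}

\begin{proof}
The exponent vectors of the $\tM_F$ are nonzero and have disjoint supports, and almost all $\tM_F$ involve some $S_D$. Hence every monomial is uniquely a reduced monomial times a monomial in the $\tM_F$. This is the first assertion.

If $D\notin\Dm$, then $D$ lies over an ordinary $F\notin P$, and Lemma~\ref{le:base} gives
\begin{equation}\label{eq:gF}
s_D=\tp_F=\Phi_\Omega\big(g_F(\tM)\big).
\end{equation}
Thus $\Lambda[S]\to\Rm_\Omega^U$ is surjective.

Consider two monomials of the same degree in $\X\times\Xi\times\Q^\Omega$. The quotient of their images is a function $\phi\in\C(Z)^*$, so it is proportional to $\tp_{\dv\phi}$. A product $W^a\prod s_D^{\alpha_D}$ determines its exponents, even if it is only known up to a constant. Comparing exponents, we see that $\dv\phi=\sum k_FF$ is supported on $P$ and that the quotient of the two monomials is $\prod\tM_F^{k_F}$. They therefore have the same reduced part, and their remaining factors have the same degree in $\Cl(Z)$.

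Hence every homogeneous element of $\Lambda[S]$ is a reduced monomial times $g(\tM)$, with $g\in\C[T]$ homogeneous. Its image vanishes if and only if $g(\tp)=0$, that is, if and only if $g\in\mathfrak q$.
\end{proof}

We now compute the homogenizations of our equations. For $g\in\Gm$, the element $g(\tM)$ is homogeneous. Distinct monomials of $g$ give distinct monomials of $g(\tM)$, and no variable divides $g$. So no $W^b$ with $b\neq0$ divides $g(\tM)$, and Remark~\ref{re:hom} yields
\begin{equation}\label{eq:g}
g(M)^h=g(\tM).
\end{equation}
Next, let $q\in V_DV_{D'}$ be one of the chosen highest weight vectors. Define $\widetilde r_q\in\Lambda[S]$ like $r_q$, but with $g_F(\tM)$ in place of $g_F(M)$. If $\Phi(q)=0$, put $a_q\coloneqq0$. Otherwise put
\[
a_q\coloneqq u\big(\Phi(q)/(f_Df_{D'})\big),
\]
which lies in $\N^\Omega$ by Lemma~\ref{le:ext}. In the latter case \eqref{eq:gF} shows that $\Phi_\Omega(\widetilde r_q)=\Phi(q)W^{-u(\Phi(q))}$. In both cases $q-W^{a_q}\widetilde r_q$ is a homogeneous element of $\ker\Phi_\Omega$. The term $q$ involves no $W$ and cannot cancel against $\Lambda[S]$. Therefore
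\begin{equation}\label{eq:q}
(q-r_q)^h=q-W^{a_q}\widetilde r_q.
\end{equation}

\begin{theorem}\label{th:rel}
The map $\Phi_\Omega$ is surjective, and its kernel is $J\coloneqq(f^h;\ f\in\Em)$.
\end{theorem}

\begin{proof}
The image is a $G$-submodule containing $\Rm_\Omega^U$, hence all of $\Rm_\Omega$. Homogenization commutes with the action of $G$. So $J$ is generated by the $G$-translates of \eqref{eq:g} and \eqref{eq:q}, and $J\subseteq\ker\Phi_\Omega$.

Kostant's theorem states that $S(V)/(Q)=L(0)$ (cf.~\cite{kr}, \cite[3.5]{bk}). The case of infinite $\Dm$ follows by taking the union over finite subsets. If $N$ denotes the $G$-span of $\Lambda[S]$, this means that
\[
S(V)\otimes\Lambda=N\oplus(Q),\qquad N^U=\Lambda[S].
\]
Give $V_D$ the height $\hgt(\omega_D)\in\N$ and $\Lambda$ the height $0$. The decomposition respects this grading. The weight of $q\in V_DV_{D'}$ is strictly below $\omega_D+\omega_{D'}$, and $\widetilde r_q\in\Lambda[S]$ has the same weight as $q$. So $\widetilde r_q$ has smaller height than $q$. By \eqref{eq:q}, every element of $(Q)$ of a given height is congruent modulo $J$ to a sum of elements of smaller height. Induction gives $S(V)\otimes\Lambda=N+J$.

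It remains to see that the $G$-module $N\cap\ker\Phi_\Omega$ lies in $J$. It is generated by its $U$-invariants, and these lie in $J$ by Proposition~\ref{pr:U} and \eqref{eq:g}.
\end{proof}

\begin{cor}\label{co:fg}
Let $Z$ be a base of the embedding $Y$. Then $\Rm(Y)$ is finitely generated if and only if $\Rm(Z)$ is, and in this case $P$, $\Dm$, and $\Em$ can be chosen finite.
\end{cor}

\begin{proof}
If $\Rm(Y)$ is finitely generated, then so is $\Rm(Y)^U$ by the theorem of Had\v ziev and Grosshans \cite[Theorem~9.4]{gr}. By Lemma~\ref{le:base}, $\Rm(Z)$ is a Veronese subalgebra of $\Rm(Y)^U$, hence finitely generated. Conversely, if $\Rm(Z)$ is finitely generated, it is generated by finitely many canonical sections of prime divisors. Now apply Lemma~\ref{le:ros} and Theorem~\ref{th:rel}.
\end{proof}

Together with Proposition~\ref{pr:rees} and Corollary~\ref{co:ufd}, this proves part (1) of the Main Theorem.

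\section{The syzygies}\label{s:syz}

Let $(Z,P)$ be the type of some embedding, with $P$ finite. Fix a finite graded free resolution $K_\bullet$ of $\Rm(Z)$ over $\C[T]$ whose basis elements $e$ have the degrees of monomials. Schreyer's algorithm always gives one (cf.~\cite[15.5]{ei}). For $X=G/H$ we have
\begin{equation}\label{eq:const}
\Gamma(Z,\Om_Z)\subseteq\Gamma(G/H,\Om_{G/H})^B=\C.
\end{equation}
In that case no nonconstant monomial has degree zero, and we take the minimal resolution. The weights $\omega_e$ are dominant, and they are well defined by Lemma~\ref{le:base}.

The idea is to resolve one ring which has a coordinate for every possible boundary divisor, and then to specialize.

\begin{theorem}\label{th:syz}
There is a finite free resolution $\Fm_\bullet$ of $A$ over $S(V)$ with $\rank\Fm_i=\sum_e\beta_{i-|e|}(\omega_e)$, together with an $\N$-valued function $b$ of the valuation for each nonzero matrix entry $f$, such that the following holds. For every embedding $Y$ of type $(Z,P)$, the matrices with entries
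\[
f^h\,W_1^{b(\nu_1)}\cdots W_n^{b(\nu_n)}
\]
form a free resolution of $\Rm(Y)$ over $S(V)[W_1,\ldots,W_n]$.
\end{theorem}

\begin{proof}
Let $\Omega$ consist of all $\nu\in\Vm$ which are central or lie over an element of $P$. This set is of type $(Z,P)$.

\emph{Step 1: the associated graded module.} Fix a highest weight vector in each $V(\omega)$. This normalizes the Cartan products and identifies
\begin{equation}\label{eq:iso}
\Rm_\Omega=\bigoplus_\omega V(\omega)\otimes(\Rm_\Omega^U)_\omega
\end{equation}
as modules over $G$ and $\Lambda$. For an $\X$-graded $\Lambda[S]$-module $N$ with only dominant weights, set $I(N)\coloneqq\bigoplus_\omega V(\omega)\otimes N_\omega$. Let $v\in V_D$ act by the Cartan product with $v$ on the first factor and by $S_D$ on the second. Then $I$ is an exact functor to $S(V)\otimes\Lambda$-modules.

Filter $\Rm_\Omega$ increasingly by the height of $\omega$ in \eqref{eq:iso}, as in \cite{pop}. This is compatible with the height grading of $S(V)\otimes\Lambda$. All components of $V_D\otimes V(\omega)$ other than the Cartan component have smaller height. Hence $\gr\Rm_\Omega\cong I(\Rm_\Omega^U)$.

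By Proposition~\ref{pr:U}, the complex $K^\Omega_\bullet\coloneqq\Lambda[S]\otimes_{\C[T]}K_\bullet$ resolves $\Rm^U_\Omega$. Therefore $I(K_\bullet^\Omega)$ resolves $\gr\Rm_\Omega$, and its terms are
\begin{equation}\label{eq:terms}
I(K_j^\Omega)=\bigoplus_{|e|=j}L(\omega_e)\otimes\Lambda.
\end{equation}
Take the minimal $\N^{\Dm}$-graded free resolution of each $L(\omega_e)$, tensor it with $\Lambda$, and form iterated mapping cones. This gives a finite free resolution of $\gr\Rm_\Omega$ with the stated ranks. It is graded both by height and by $\Xi\times\Q^\Omega$.

\emph{Step 2: lifting.} Lift the images of the basis of the zeroth term to $\Xi\times\Q^\Omega$-homogeneous elements of $\Rm_\Omega$. The filtration is exhaustive and indexed by $\N$. By induction on the height, the lifted map is surjective on every step of the filtration. So the associated graded module of its kernel is the kernel of the graded map. Repeating this with the kernel, we obtain a $\Xi\times\Q^\Omega$-graded free resolution $\Fm^\Omega_\bullet$ of $\Rm_\Omega$ with the same ranks. By Remark~\ref{re:hom}, its nonzero entries have the form $f^hW^b$ with $b\in\N^\Omega$.

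\emph{Step 3: specialization.} Let $Y$ be of type $(Z,P)$, and let $\Lambda\to\Lambda_Y\coloneqq\C[W_1,\ldots,W_n]$ forget all coordinates except $\nu_1,\ldots,\nu_n$. The complex $K_\bullet^\Omega$ is free over $\Lambda$, and
\[
K^\Omega_\bullet\otimes_\Lambda\Lambda_Y=\Lambda_Y[S]\otimes_{\C[T]}K_\bullet.
\]
By Proposition~\ref{pr:U} applied to $Y$, the right-hand side resolves $\Rm(Y)^U$. In view of \eqref{eq:iso}, this implies
\begin{equation}\label{eq:tor}
\Rm_\Omega\otimes_\Lambda\Lambda_Y\cong\Rm(Y),\qquad\Tor_i^\Lambda(\Rm_\Omega,\Lambda_Y)=0\quad(i>0).
\end{equation}
Since $\Fm^\Omega_\bullet$ is free over $\Lambda$, the complex $\Fm_\bullet^\Omega\otimes_\Lambda\Lambda_Y$ resolves $\Rm(Y)$. Its entries are as claimed.

Finally, let $\Fm_\bullet$ be obtained by setting $W=1$. The elements $W_1-1,\ldots,W_n-1$ form a regular sequence on $\Rm(Y)$. Indeed, the quotient by the first $l-1$ of them is still graded by the $l$-th coordinate of $\Q^n$, and one looks at the lowest component of an element killed by $W_l-1$. Thus $\Fm_\bullet$ resolves the quotient by this sequence, which is $S(V)/\ker\Phi=A$ by Remark~\ref{re:hom}.
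\end{proof}

We call a free resolution over $S(V)[W_1,\ldots,W_n]$ \emph{minimal} if all its matrix entries vanish at the origin. No free resolution of the same module can then have smaller ranks.

\begin{prop}\label{pr:min}
Let $X=G/H$, and let $Y$ be of type $(Z,P)$. Suppose that
\begin{enumerate}
\item[(a)] a boundary divisor lies over every $F\in P$, and
\item[(b)] either all $r_q$ vanish, or one variable $W_l$ divides $W^{a_q}$ whenever $r_q\ne0$.
\end{enumerate}
Then the resolution of Theorem~\ref{th:syz} is minimal. Embeddings of type $(Z,P)$ satisfying \textup{(a)} and \textup{(b)} exist.
\end{prop}

\begin{proof}
Apply Step~1 above to $\Omega=\{\nu_1,\ldots,\nu_n\}$. It shows that $\gr\Rm(Y)$ is the quotient of $S(V)[W]$ by $Q$ and the $G$-translates of the $g(\tM)$. Compare this with Theorem~\ref{th:rel}. By (b), the modules $\Rm(Y)$ and $\gr\Rm(Y)$ are either isomorphic or become so modulo $W_l$, which is a nonzerodivisor on both. Hence they have the same groups $\Tor_i^{S(V)[W]}(-,\C)$.

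The resolution $I(K^\Omega_\bullet)$ of $\gr\Rm(Y)$ is free over $\C[W]$. Its differentials vanish modulo $(W_1,\ldots,W_n)$, by (a) and the minimality of $K_\bullet$. From \eqref{eq:terms} we get
\[
\Tor_i^{S(V)[W]}(\Rm(Y),\C)\cong\bigoplus_e\Tor_{i-|e|}^{S(V)}(L(\omega_e),\C).
\]
The dimension of this space is $\rank\Fm_i$, which proves minimality.

For existence, start with any embedding of type $(Z,P)$. Apply Lemma~\ref{le:exist} to the nonzero functions $\Phi(q)/(f_Df_{D'})$ and to $v=\ord_F$ for each $F\in P$, or to the trivial valuation if $c=0$. By Remark~\ref{re:real}, the resulting nontrivial valuations can be added to the boundary. This does not change the type.
\end{proof}

This completes the proof of part (2). If $\Gm$ is a minimal generating set, then $|\Em|=\rank\Fm_1$. So no equation can be omitted from $\Em$ in part (1).

\section{The role of the complexity}\label{s:cx}

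In this section $X=G/H$. If $c=0$, every embedding is of type $(\mathrm{point},\emptyset)$, and one finite set $\Dm$ serves for all of them. Part (3) therefore follows from Theorems~\ref{th:one} and~\ref{th:two}.

\begin{theorem}\label{th:one}
Let $c=1$. Every embedding has base $\Pb^1$ and a finitely generated Cox ring. There is no finite set $\Dm_0$ such that all these Cox rings are generated by the $W_l$ and the $V_D$ with $D\in\Dm_0$.
\end{theorem}

\begin{proof}
A base is a smooth unirational curve satisfying \eqref{eq:const}, so it is $\Pb^1$. Corollary~\ref{co:fg} gives finite generation.

Given $\Dm_0$, choose a finite set $P_0\subseteq\Pb^1$ with $|P_0|\ge2$ which contains the points under the elements of $\Dm_0$ and the points that are not ordinary for $\Omega=\emptyset$. Take $x\notin P_0$, let $D$ be the $B$-invariant prime divisor over $x$, and put $P\coloneqq P_0\cup\{x\}$. Lemma~\ref{le:exist} gives a divisorial $\nu\in\Vm$ over $x$ with $a_q>0$ whenever $r_q\ne0$. The set $\{\nu\}$ is of type $(\Pb^1,P)$.

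Divide $\Rm_{\{\nu\}}$ by the ideal generated by $W$ and the $V_{D'}$ with $D'\in\Dm\setminus\{D\}$. All $\tM_F$ and all $W^{a_q}\widetilde r_q$ lie in the corresponding $G$-invariant ideal of $S(V)[W]$. By Theorem~\ref{th:rel}, the quotient is $\bigoplus_{k\ge0}V(k\omega_D)\neq\C$. Hence $W$ and the modules from $\Dm_0$ do not generate $\Rm_{\{\nu\}}$. By Remark~\ref{re:real}, $\nu$ is a boundary valuation of some embedding $Y$. Since $\Rm(Y)$ maps onto $\Rm_{\{\nu\}}$, the set $\Dm_0$ fails for $Y$.
\end{proof}

For $c\ge2$ we use a non-torsion point on a curve. This device goes back to Rees and Zariski \cite{re,za}, and valuations of the following kind are well known on $\Pb^2$.

\begin{lemma}\label{le:bad}
Let $R=\bigoplus_{m\ge0}R_m$ be the homogeneous coordinate ring of a normal projective variety $Z'$ of dimension $c\ge2$ whose general linear curve section has positive genus. There are $0\neq y_0\in R_1$ and a divisorial valuation $v$ of $\C(Z')$ such that, for every integer $\kappa>0$, the algebra
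\[
\bigoplus_{m\in\N,\ k\in\Z}\{s\in R_m;\ \kappa\,v(s/y_0^m)\ge k\}
\]
is not finitely generated.
\end{lemma}

\begin{proof}
General $y_1,\ldots,y_{c-1}\in R_1$ cut out a smooth irreducible curve $\Gamma$ in the smooth locus of $Z'$. Let $d$ be its degree. The map $p\mapsto\Om_\Gamma(1)(-dp)$ to the Jacobian has finite fibers, and the torsion subgroup is countable. So we may choose $p\in\Gamma$ whose image is not torsion. Take $y_0\in R_1$ not vanishing at $p$, and complete $y_1/y_0,\ldots,y_{c-1}/y_0$ by a function $x$ to regular parameters at $p$. Let $v$ be the monomial valuation with $v(x)=1$ and $v(y_i/y_0)=d$. We write $v(s)$ for $v(s/y_0^m)$.

If $s\in R_m$ with $m>0$ does not vanish on $\Gamma$, then the choice of $p$ gives
\begin{equation}\label{eq:strict}
v(s)\le\ord_p(s|_\Gamma)<md.
\end{equation}
We claim that $v(s)/m$ comes arbitrarily close to $d$ for such $s$.

Blow up the ideal $\mathfrak a=(x^d,y_1/y_0,\ldots,y_{c-1}/y_0)$ of a subscheme supported at $p$. Let $E$ be the exceptional Cartier divisor and $\ell$ the pullback of the hyperplane class. The class $\ell-E$ is positive on curves over $p$, and it has degree $d-d=0$ on the strict transform of $\Gamma$. On any other curve one of its sections $y_1,\ldots,y_{c-1}$ is not identically zero. Thus $\ell-E$ is nef. As $\ell-\theta E$ is ample for small $\theta>0$, it is ample for all rational $0<\theta<1$. For large and divisible $m$, we therefore find a section $s\in R_m$ of $\Om_{Z'}(m)\otimes\mathfrak a^{m\theta}$ which does not vanish on $\Gamma$. It satisfies $v(s)\ge m\theta d$, and the claim follows.

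Suppose that the algebra has finitely many bihomogeneous generators. By \eqref{eq:strict}, there is $\theta_0<1$ such that all generators not vanishing on $\Gamma$ have bidegrees with $k\le\kappa\theta_0dm$. Then every element of a bidegree with $k>\kappa\theta_0dm$ vanishes on $\Gamma$. This contradicts the claim.
\end{proof}

\begin{theorem}\label{th:two}
Let $c\ge2$. There is a $G$-invariant divisorial valuation $\nu$ such that no embedding having $\nu$ as a boundary valuation has a finitely generated Cox ring. In particular, some smooth projective embedding of $G/H$ has a Cox ring which is not finitely generated.
\end{theorem}

\begin{proof}
For every embedding, $A^U$ is a quotient of $\Rm(Y)^U$. If $A^U$ is not finitely generated, any $\nu$ from Lemma~\ref{le:exist} will do. So assume that it is.

By Lemma~\ref{le:base}, every nonzero element of $\C(G/H)^B$ is a quotient of two elements of $A^U$ of the same degree in $\X\times\Xi$. Taking a common denominator, we find a degree $\lambda$ such that the quotients of elements of $A^U_\lambda$ generate this field. The $\X$-component of $\lambda$ is dominant and nonzero. Hence $R\coloneqq\bigoplus_{m\in\Z}A^U_{m\lambda}$ is finitely generated and nonnegatively graded, with $R_0=\C$. It is normal, being the ring of invariants in $\C[G]$ of the kernel of a character of $B\times H$. The variety $Z'\coloneqq\Proj R$ has function field $\C(G/H)^B$. After replacing $\lambda$ by a multiple, $R$ is generated by $R_1$ and, by adjunction, the general linear curve section has positive genus.

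Let $y_0$ and $v$ be as in Lemma~\ref{le:bad}. By Lemma~\ref{le:exist}, some divisorial $\nu\in\Vm$ restricts to $\kappa v$ with $\kappa>0$. Consider the Veronese subalgebra of $\Rm_{\{\nu\}}^U$ formed by the degrees $(m\lambda,a)$. It is spanned by the $sW^a$ with $s\in R_m$ and
\[
a+m\nu(y_0)+\kappa\,v(s/y_0^m)\in\N.
\]
Setting $k=-a-m\nu(y_0)$ identifies it with the algebra of Lemma~\ref{le:bad}. So $\Rm_{\{\nu\}}^U$ is not finitely generated, and by \cite[Theorem~9.4]{gr} neither is $\Rm_{\{\nu\}}$. This ring is a quotient of $\Rm(Y)$ whenever $\nu$ is a boundary valuation of $Y$. The last assertion follows from Remark~\ref{re:real}.
\end{proof}

\section{Examples}\label{s:ex}

Exponents of $W$ are vectors in $\Q^n$, and minima are taken componentwise.

\begin{example}\label{ex:sl2}
Let $G=\SL(2)$ and $H=1$, a case treated in \cite{ve2}. Let $P\subseteq\Pb^1$ consist of the classes of $v_1,\ldots,v_r\in\C^2$, with $r\geq2$. The module over $[v_i]$ is spanned by the coordinates of $gv_i$, which give a column $\mathbf S_i$ of two variables. Let $a_i$ be the value of $u$ on this module, and put $m\coloneqq\min_ia_i$. The relations of $\Rm(Y)$ are
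\[
\det(\mathbf S_i,\mathbf S_j)=\det(v_i,v_j)W^{-a_i-a_j},\qquad
\sum_i\lambda_iW^{a_i-m}\mathbf S_i=0\quad\text{for }\sum_i\lambda_iv_i=0.
\]
Here $K_\bullet$ is the Koszul complex on $r-2$ linear forms, and the modules $L(j)$ are resolved by the complexes of Eagon--Northcott type \cite[A2.6]{ei}. We obtain
\[
\rank\Fm_i=\sum_{j}\binom{r-2}{j}\beta_{i-j}(j),\qquad
\beta_k(j)=\begin{cases}(j-k+1)\binom rk&0\le k\le j,\\[2pt](k-j)\binom r{k+1}&k>j.\end{cases}
\]
The ranks are $1,5,5,1$ for $r=3$ and $1,10,19,19,10,1$ for $r=4$.
\end{example}

\begin{example}
Let $H\subseteq\SL(2)$ be any finite subgroup. The $B$-invariant prime divisors $D$ correspond to the $H$-orbits in $\Pb^1$. If $\varphi_D$ is the binary form defining such an orbit, then $V_D$ is spanned by the coefficients of $g\cdot\varphi_D$. By the Clebsch--Gordan formula, $Q$ is spanned by the coefficients of the transvectants of positive order of generic forms. The relations of $\Rm(Y)$ are thus the homogenizations of classical identities: those expressing the transvectants $(\varphi_D,\varphi_{D'})_k$ through the forms $\varphi_D$, and $|P|-2$ linear relations between powers of these forms.

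For the binary icosahedral group, with $P$ the three special orbits, we get generic forms of degrees $12$, $20$, and $30$. The only equation of the last kind is then Klein's relation between their fifth, third, and second powers.
\end{example}

\begin{example}
Let $G=\SL(3)$, and let $H$ be the diagonal torus. Then $G/H$ is the space of ordered triangles in $\Pb^2$, and $c=1$. Let $v_1,v_2,v_3$ be the columns of $g$, and $w_1,w_2,w_3$ the rows of $g^{-1}$. Their highest weight entries $f_i$ and $f_i'$ generate $A^U$, subject to $\sum f_if_i'=0$. Let $P$ consist of the three points with $p_F=f_if_i'$. Put $a_i\coloneqq u(f_i)$, $b_i\coloneqq u(f_i')$, and $m\coloneqq\min_i(a_i+b_i)$. For every embedding of type $(\Pb^1,P)$, the Cox ring is generated by the $W_l$ and the $18$ entries of the $v_i$ and $w_i$. With $(i,j,k)$ cyclic in the first line, the relations are
\begin{gather*}
v_i\times v_j=W^{b_k-a_i-a_j}w_k,\qquad w_i\times w_j=W^{a_k-b_i-b_j}v_k,\\
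w_iv_j=\delta_{ij}W^{-a_i-b_i},\qquad\sum_iW^{a_i+b_i-m}v_iw_i=W^{-m}\,\mathrm{Id}.
\end{gather*}
Consider the five boundary divisors of Schubert's space of triangles. Along $Y_k$, for $k\le3$, the two vertices other than the $k$-th collide. Along $Y_4$ the sides become concurrent, and along $Y_5$ the vertices become collinear. The relations then read
\begin{gather*}
v_i\times v_j=W_kW_4w_k,\qquad w_i\times w_j=W_kW_5v_k,\qquad w_iv_j=0\ \ (i\ne j),\\
w_iv_i=W_jW_kW_4W_5,\qquad\sum_iW_iv_iw_i=W_1W_2W_3W_4W_5\,\mathrm{Id}.
\end{gather*}
\end{example}

\begin{example}
Let $G=\SL(2)^k$ with $k\ge5$, and let $H$ be the diagonal $\SL(2)$, so that $c=k-3$. Let $Z$ be the moduli space of $k$ ordered points on $\Pb^1$ of which at most one pair coincides, and let $P$ consist of the $\binom k2$ coincidence divisors. Then $\Rm(Z)=A^U$ is the Pl\"ucker algebra of the Grassmannian of planes in $\C^k$. Its generator $f_{ij}$ is the highest weight entry of $g_ig_j^{-1}$. For $i<j$ we obtain a $2\times2$ matrix $X_{ij}$ of variables. Let $X_{ji}$ be its adjugate, and put $a_{ij}=a_{ji}\coloneqq u(f_{ij})$. For every embedding of type $(Z,P)$, the relations are
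\[
\det X_{ij}=W^{-2a_{ij}},\qquad X_{ij}X_{jl}=W^{a_{il}-a_{ij}-a_{jl}}X_{il}\quad(i,j,l\text{ distinct}),
\]
together with the $G$-translates of the homogenized three-term Pl\"ucker relations.
\end{example}

\section{Comparison with earlier approaches}\label{s:cmp}

For $c=0$, Proposition~\ref{pr:rees}, Remark~\ref{re:hom}, and the surjectivity of $\Phi_\Omega$ give the presentation of \cite{ga}. Passing to $C$-invariants and allowing rational values $\nu_l(f_D)$ replaces the auxiliary torus used there. The equations \eqref{eq:q} are in this case those of Brion \cite[3.3]{br}, transported by his base change theorem \cite[Theorem~4.3.2]{br}. The spherical case of part (1) is therefore not new, and the idea of lifting Kostant's quadrics is taken from \cite{br}.

Brion's Cox rings are flat over their rings of invariants, which makes the base change of syzygies automatic. Vezier observed that the good properties of the special fiber are lost in complexity one \cite{ve2}. For instance, take $r=3$ in Example~\ref{ex:sl2} and let $Y$ be as in Proposition~\ref{pr:min}. The fiber over $W=0$ then has dimension $4$, while the general fiber has dimension $3$. The vanishing \eqref{eq:tor} takes the place of flatness in our argument.

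If $G$ is a torus, then $Q=0$, and Theorem~\ref{th:rel} and Corollary~\ref{co:fg} reduce to the theorem of Hausen and S\"u\ss\ \cite[Theorem~1.2]{hs}. Their separated orbit space is the model for the base $Z$. For $Z=\Pb^1$, Proposition~\ref{pr:U} is the trinomial description of the $U$-invariants due to Ponomareva \cite{pon} and Vezier \cite[3.2.3]{ve1}. Horospherical varieties of complexity one, treated by Langlois and Terpereau \cite{lt}, belong to the case where all $r_q$ vanish. Finite generation for $c\le1$ is contained in \cite{br,kn2} and \cite[3.1.4]{ve1}. Theorem~\ref{th:two} supplies the converse for every homogeneous space.

\end{document}
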